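\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathbb D}
\newcommand{\mm}{\mathbb M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\0}{\boldsymbol 0}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Superoptimal approximation without admissibility]{Superoptimal approximation without admissibility: non-Borel sets and undecidability}
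\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peller and Treil characterized the very badly approximable matrix functions among the admissible ones. We prove that without admissibility no characterization by Borel conditions is possible: for large $n$, the sets that the very badly approximable functions cut out on line segments in $L^\infty(\mm_{n,n})$ are precisely the complements of Suslin sets.

For the four block problem of $H^\infty$ control the same happens for rational functions of fixed size and bounded degree. No algorithm decides whether a rational four block problem has a superoptimal solution, whether this solution is unique, or whether $\0$ is such a solution, and no algorithm approximates the superoptimal singular values. We also give a $2\times2$ bounded function that has no superoptimal approximation.
\end{abstract}

\maketitle

\section{\bf Introduction}

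Every bounded function $\varphi$ on the unit circle $\T$ has a nearest element in $H^\infty$, and for continuous $\varphi$ there is only one \cite{Kh}. If $\0$ is a nearest element, $\varphi$ is said to be {\it badly approximable}. Among nonzero continuous functions this happens exactly when $|\varphi|$ is constant and the winding number of $\varphi$ is negative \cite{AAK}, \cite{Po}. For general $\varphi$ the geometric description is lost, but a test remains. By Nehari's theorem, $\varphi$ is badly approximable if and only if $\|H_\varphi\|=\|\varphi\|_\infty$, where $H_\varphi$ is the Hankel operator with symbol $\varphi$.

For matrix functions the natural counterpart of best approximation is superoptimal approximation. We show that for it no test of this kind exists.

\medskip

{\bf 1.1. Superoptimal approximation and the four block problem.}
Let $s_0(A)\ge s_1(A)\ge\cdots$ be the singular values of a matrix $A$, continued by zeros. For $\Psi\in L^\infty(\mm_{m,n})$ put
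$$
s_j^\infty(\Psi)=\operatorname*{ess\,sup}_{\z\in\T}s_j(\Psi(\z)),\qquad
s^\infty(\Psi)=\big(s_0^\infty(\Psi),s_1^\infty(\Psi),\dots\big).
$$
Suppose that an upper left block $\Phi_{11}$ of size $m_1\times n_1$ is distinguished in $\Phi\in L^\infty(\mm_{m,n})$. We call it the {\it free block}, and for $F\in H^\infty(\mm_{m_1,n_1})$ we write
$$
\Phi[F]=\begin{pmatrix}\Phi_{11}-F&\Phi_{12}\\ \Phi_{21}&\Phi_{22}\end{pmatrix}.
$$

{\bf Definition.} A function $F$ is a {\it superoptimal solution} of the {\it four block problem} for $\Phi$ if it minimizes $s^\infty(\Phi[F])$ in the lexicographic order. The numbers $t_j(\Phi)=s_j^\infty(\Phi[F])$ are then the {\it superoptimal singular values}. We call $\Phi$ {\it very badly approximable} if $\0$ is a superoptimal solution.

\medskip

When the free block is the whole matrix, this is the {\it Nehari problem}, and superoptimal solutions are also called {\it superoptimal approximations}. They were introduced by Young \cite{Y}. The four block problem with rational $\Phi$ is the standard problem of $H^\infty$ control; see \cite{PT1}.

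\medskip

{\bf 1.2. Some known results.}
Peller and Young \cite{PY} proved that a matrix function of class $H^\infty+C$ has exactly one superoptimal approximation (see also \cite{T}), and they asked for a description of the very badly approximable functions. Peller and Treil \cite{PT1} extended the uniqueness theorem to {\it admissible} functions, those for which the essential norm of $H_\Phi$ lies below all nonzero $t_j(\Phi)$. They treated the four block problem under the analogous hypothesis.

Descriptions by factorizations were found in \cite{PY} and \cite{AP}. Our starting point is the geometric criterion of \cite{PT2}. It says that an admissible $\Phi$ is very badly approximable if and only if, for each $\sigma>0$, the spectral subspaces of $\Phi(\z)^*\Phi(\z)$ for $[\sigma^2,\infty)$ are spanned by the values of finitely many functions from the kernel of the Toeplitz operator $T_\Phi$.

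Algorithms for superoptimal solutions are given in \cite{LHG}, \cite{KJH} and \cite{CLY} for the Nehari problem with rational or continuous data, in \cite{JL} for rational two block problems, and in \cite{PT1} for admissible four block problems. A general reference is \cite{P}, Ch.~14.

\medskip

{\bf 1.3. What is done in the paper.}
We consider the questions of description, existence and uniqueness with no admissibility assumption.

Let $\cR$ be the ring of rational functions with coefficients in $\Q(i)$ and with no poles on $\T$. A set is {\it Suslin} (or analytic) if it is the projection of a Borel set. It is {\it effectively Suslin} if, in addition, it has a computable description; the precise definition is in \S\,2. An {\it affine family} is a family of matrix functions
$$
\Phi_y=\Phi^{(0)}+y_1\Phi^{(1)}+\cdots+y_r\Phi^{(r)},\qquad y\in[0,1]^r .
$$

\begin{thm}\label{main}
Let $A\subset[0,1]^r$ be effectively Suslin. For each of the following statements there is an affine family of four block problems, the entries of all $\Phi^{(l)}$ being in $\cR$, for which the statement holds for every $y\in[0,1]^r$.

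{\rm(i)} $\Phi_y$ has a superoptimal solution, and $\Phi_y$ is very badly approximable if and only if $y\notin A$. Moreover, for some $N$ and $\eta>0$ independent of $y$,
$$
t_N(\Phi_y)=0\ \text{ if }y\in A,\qquad t_N(\Phi_y)\ge\eta\ \text{ if }y\notin A.
$$

{\rm(ii)} $\Phi_y$ has a superoptimal solution if and only if $y\in A$.

{\rm(iii)} $\0$ is a superoptimal solution for $\Phi_y$, and it is the only one if and only if $y\notin A$.
\end{thm}

For the Nehari problem all rational functions are admissible, so some discontinuity is needed. Put
$$
\T_\pm=\{\z\in\T:\ \pm\re\z>0\},\qquad u(e^{it})=e^{i\cot t}.
$$
We call a function {\it elementary} if on each of the two semicircles $\T_\pm$ it has the form $\rho_1+\rho_2u$ with $\rho_1,\rho_2\in\cR$.

\begin{thm}\label{neh}
Theorem \ref{main} holds for the Nehari problem, with elementary entries in place of entries in $\cR$.
\end{thm}

The first consequence determines how complicated the class of very badly approximable functions is.

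\begin{cor}\label{borel}
There is $n_0$ such that the following holds for the Nehari problem whenever $m,n\ge n_0$. A set $S\subset[0,1]$ has the form
$$
S=\{y\in[0,1]:\ \Phi+y\Psi\text{ is very badly approximable}\}
$$
with $\Phi,\Psi\in L^\infty(\mm_{m,n})$ if and only if $[0,1]\setminus S$ is Suslin. In particular, the very badly approximable functions do not form a Borel subset of $L^\infty(\mm_{m,n})$ in the norm topology.

For the four block problem all these sets $S$ are obtained with rational $\Phi$ and $\Psi$ of fixed size and bounded degree.
\end{cor}

The quantities $s_j^\infty(\Phi)$, $\|H_\Phi\|$, $\|H_\Phi\|_{\rm e}$ and $\dim\Ker T_\Phi$ are Borel functions of $\Phi$. Corollary \ref{borel} excludes every criterion made of countably many conditions on these or any other Borel functions. In this sense the description problem of \cite{PY} has no solution for general bounded matrix functions. By contrast, the badly approximable matrix functions form a closed set.

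\begin{cor}\label{alg}
There is no algorithm which, given a four block problem with entries in $\cR$, decides whether it has a superoptimal solution. The same is true for the questions whether such a solution is unique and whether $\0$ is such a solution. No algorithm computes the superoptimal singular values to a prescribed accuracy, even if a superoptimal solution is known to exist.

All this holds for a fixed size and bounded degree. It also holds for the Nehari problem with elementary entries.
\end{cor}

We make no attempt to estimate $n_0$, and we do not know whether the set in Corollary \ref{borel} is Borel for $2\times2$ functions. Existence, however, already fails in that size; see the Example in \S\,6. This corrects a remark in the introduction of \cite{PT1}, according to which a superoptimal solution always exists by compactness. The admissible case is not affected.

Hilbert's tenth problem has been used to prove undecidability for polynomial equations in various rings of rational and holomorphic functions \cite{De}, \cite{PhV}, \cite{Pa}. In linear control, Blondel and Gevers \cite{BG} showed that simultaneous stabilizability has no criterion of a certain rational form. Those results do not concern approximation or boundary inequalities. We borrow from Richardson \cite{R} the device of replacing integer variables by real ones (Lemma \ref{rich}). The non-Borel sets come from asking whether a compact set meets a fixed $G_\delta$ set, an idea that goes back to Hurewicz (see \cite{K}, \S\,27).

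The proof has four steps. In \S\,3 we show that every effectively Suslin set is the set of parameters for which a boundary value problem in $H^\infty$, given by polynomial inequalities, is solvable. In \S\,4 we make the inequalities Hermitian and quadratic. In \S\,5 we realize an arbitrary system of such inequalities by the singular values of one rational matrix function. In \S\,6 we show that every four block problem is equivalent to a Nehari problem. The known facts that we need are stated in \S\,2.

\medskip

{\bf 1.4. Notation.}
We write $\dd$ for the unit disk, $\boldsymbol m$ for normalized Lebesgue measure on $\T$, and $\N=\{1,2,\dots\}$. The letter $z$ stands for the function $\z\mapsto\z$. Vectors are rows, and $|\cdot|$ is the Euclidean norm. Rational functions are regarded as functions on $\T$, so that $\cR$ is closed under complex conjugation.

\section{\bf Preliminaries}

For real $x\in L^\infty$ let
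$$
(\cS x)(\lambda)=\int_\T\frac{\z+\lambda}{\z-\lambda}\,x(\z)\,d\boldsymbol m(\z),\qquad\lambda\in\dd .
$$
Its boundary values are $x+i\tilde x$, where $\tilde x$ is the conjugate function.

We use the following properties of $H^\infty$ freely; see \cite{G}. A function in $H^\infty$ that vanishes on a set of positive measure is zero. If it is real a.e.\ on an open arc, it extends analytically across that arc, and if it is real a.e.\ on $\T$, it is constant. A measurable function that lies between two positive constants is the modulus of an outer function, and invertible elements of $H^\infty$ are outer. Finally, if $F\in H^\infty$ and $F/(1-z)\in L^\infty$, then $F/(1-z)\in H^\infty$ (Smirnov's theorem).

\medskip

{\bf Definition.} Let $(B_k,\sigma_k)$, $k\in\N$, be a sequence in which $B_k$ is an open box in $\R^r$ with rational vertices, possibly empty, and $\sigma_k$ is a finite sequence of positive integers. Say that a pair $(y,\alpha)$, where $\alpha$ is an infinite sequence, is {\it excluded} if for some $k$ we have $y\in B_k$ and $\alpha$ begins with $\sigma_k$. Sets of the form
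\begin{equation}\label{sus}
A=\{y\in[0,1]^r:\ (y,\alpha)\text{ is not excluded for some }\alpha\in\N^\N\}
\end{equation}
are called {\it Suslin}. If the sequence $(B_k,\sigma_k)$ can be chosen computable, $A$ is {\it effectively Suslin}, or of class $\Sigma^1_1$.

\medskip

The next theorem collects standard facts; see \cite{K}, \S\,14, and \cite{Mo}, Ch.~3.

\medskip

{\bf Theorem A.} {\it {\rm(a)} If $Y$ is a complete separable metric space, the projection to $[0,1]^r$ of a Borel subset of $[0,1]^r\times Y$ is Suslin. There are Suslin subsets of $[0,1]$ that are not Borel.

{\rm(b)} There is an effectively Suslin set $\mathcal U\subset[0,1]^2$ such that every Suslin subset of $[0,1]$ equals $\{y:(x,y)\in\mathcal U\}$ for some $x\in[0,1]$.

{\rm(c)} The class of effectively Suslin sets is closed under finite unions and products. It contains all subintervals of $[0,1]$ with rational endpoints. It contains $\{1/n:n\in E\}$ for every recursively enumerable set $E\subset\N$.}

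\medskip

We also need the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, and a theorem of Landau \cite{L}.

\medskip

{\bf Theorem B.} {\it If $E\subset\Z^a$ is recursively enumerable, there are $b\in\N$ and a polynomial $P$ with integer coefficients such that $E$ is the projection to $\Z^a$ of the set of zeros of $P$ in $\Z^a\times\Z^b$.}

\medskip

{\bf Theorem C.} {\it A function in $\Q(x)$ that is nonnegative on $\R$ is a sum of squares of functions in $\Q(x)$.}

\begin{lem}\label{fact}
Let $P$ be a matrix over $\cR$ that is positive definite at every point of $\T$. Then $P=BB^*$ for a rectangular matrix $B$ over $\cR$.
\end{lem}

\Pf The leading principal minors of $P$ are invertible in $\cR$. Hence $P=LDL^*$ over $\cR$, where $L$ is triangular and $D$ is diagonal and positive. In the real variable $x=i(1-z)/(1+z)$ the diagonal entries of $D$ belong to $\Q(x)$. By Theorem C each of them is a sum of squares of real rational functions. These functions are bounded on $\T$, so they lie in $\cR$. \bl

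\section{\bf Boundary Value Problems and Suslin Sets}

{\bf Definition.} A {\it system} consists of finitely many unknown functions on $\T$ and a condition on them. Each unknown is either {\it analytic}, that is, in $H^\infty$, or {\it measurable}, that is, real and in $L^\infty$. Each has a prescribed rational bound on its modulus. The condition is formed with the words ``and'' and ``or'' from finitely many inequalities $P\ge0$. Here $P$ is a polynomial over $\Q$ in the real and imaginary parts of $\z$ and of the values of the unknowns at $\z$. A {\it solution} is a choice of the unknowns that satisfies the bounds and the condition for almost all $\z\in\T$.

\medskip

Equations are allowed, being pairs of inequalities. An analytic unknown $c$ with $\im c=0$ will be called a {\it real constant}. When we introduce an auxiliary unknown, we tacitly give it a bound that is large enough for the intended solutions.

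\begin{thm}\label{dioph}
Let $A\subset[0,1]^r$ be effectively Suslin. There is a system whose first $r$ unknowns are real constants $y_1,\dots,y_r\in[0,1]$ such that $y\in A$ if and only if $y$ can be completed to a solution.
\end{thm}

We first construct functions $X_1,\dots,X_k$ such that both $X_l$ and $e^{2\pi iX_l}$ may be used in a system, and such that $X=(X_1,\dots,X_k)$ runs densely through $\R^k$ near each of infinitely many points of $\T$. At these points one boundary inequality will do the work of a quantifier over all integer vectors.

\begin{lem}\label{exp}
Let $x$ be a measurable unknown with $x^2=x$, and let $b>1$ be rational. One can add analytic unknowns $e,v,\dots$ and conditions that can be satisfied for every such $x$ and that force
$$
e=b^{\cS x},\qquad v=(1+\cS x)^{-1}.
$$
\end{lem}

\Pf With analytic unknowns $e,e',e''$ and a real constant $c\ge0$, require that
$$
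ee'=1,\qquad |e|^2=\big(1+(b-1)x\big)^2,\qquad e=c+ze''.
$$
These conditions can be met if and only if $e$ is the outer function with modulus $b^x$ and $e(0)>0$. This function is $b^{\cS x}$.

Next, with analytic unknowns $v,v',v''$ and a real constant $c'\ge1/2$, require that
$$
v+v'=3vv',\qquad \re v=(1+x)|v|^2,\qquad\re v'\ge0,\qquad v=c'+zv''.
$$
The functions $v=(1+\cS x)^{-1}$ and $v'=(2-\cS x)^{-1}$ satisfy these conditions. Conversely, in any solution $\re v>0$ in $\dd$. Thus $\psi=1/v-1$ is analytic and $\re\psi>-1$. The first equation gives $v'(2-\psi)=1$, whence $\re\psi\le2$. So $\re\psi$ is a bounded harmonic function with boundary values $x$. Since $\psi(0)$ is real, $\psi=\cS x$. \bl

\medskip

Fix $k$, and let $b_1,\dots,b_k$ be distinct primes. We introduce measurable unknowns $x_0,x_1,\xi_1,\dots,\xi_k$ with values in $\{0,1\}$. Using Lemma \ref{exp}, we require that
\begin{equation}\label{three}
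(2x_0-1)\re\z\ge0,\quad (2x_1-1)\im2^{\cS x_0}\ge0,\quad(2\xi_l-1)\im b_l^{\cS x_1}\ge0 .
\end{equation}
Let us check that this determines them. Clearly $x_0$ is the indicator of $\T_+$, and
$$
\cS x_0=\frac12+\frac2\pi\arctan z,\qquad\tilde x_0(\z)=\frac1\pi\log\left|\frac{\z+i}{\z-i}\right| .
$$
The function $\tilde x_0$ maps each of $\T_\pm$ homeomorphically onto $\R$. Hence $x_1$ is the indicator of $\{\sin(\tilde x_0\log2)>0\}$. It is a step function whose set $\mathcal J$ of jumps in $\T\setminus\{\pm i\}$ accumulates exactly at $i$ and $-i$. Between consecutive jumps $\tilde x_1$ is real analytic, and at each jump it has a logarithmic singularity. So $\sin(\tilde x_1\log b_l)$ has only countably many zeros, and $\xi_l$ is the indicator of the set where it is positive.

The number $\kappa=(\log2)/(2\pi)$ is also available. It is determined by the equation
$$
2^{\cS x_0}=c(1+4\kappa z)+z^2g
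$$
with real constants $c,\kappa$ and an analytic unknown $g$. Put $X_l=\kappa\tilde\xi_l$. If $e_l=2^{\cS\xi_l}$ and $v_l=(1+\cS\xi_l)^{-1}$, then almost everywhere
\begin{equation}\label{X}
X_l=-\kappa\,\frac{\im v_l}{|v_l|^2},\qquad e^{2\pi iX_l}=\frac{e_l}{1+\xi_l}.
\end{equation}

\begin{lem}\label{dense}
Let $\z_*\in\mathcal J$ and let $G$ be a nonempty open subset of $\R^k$. Then the set $\{\z:X(\z)\in G\}$ has positive measure in every neighborhood of $\z_*$.
\end{lem}

\Pf Consider the bounded harmonic function in the strip $0<\re\lambda<1$ whose boundary values, on both lines, are the indicator of $\{\sin(\im\lambda\cdot\log b_l)>0\}$. Let $\Lambda_l$ be an analytic function with this real part, and put $T_l=2\pi/\log b_l$. The real part has period $iT_l$ and is symmetric about the middle line. By the Cauchy--Riemann equations, $\im\Lambda_l$ is constant on that line. Hence $\Lambda_l$ itself has period $iT_l$.

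The $T_l$-periodic function $\mu_l(s)=\im\Lambda_l(is)$ is continuous on $(0,T_l/2)$. At the two ends of this interval $\re\Lambda_l(is)$ has jumps of opposite signs, so $\mu_l$ tends there to infinities of opposite signs. Thus $\mu_l$ maps the interval onto $\R$.

The function $\cS x_1$ maps $\dd$ into the strip, and $\re\Lambda_l(\cS x_1)$ is a bounded harmonic function with boundary values $\xi_l$. Therefore
$$
\cS\xi_l=\Lambda_l(\cS x_1)+ic_l,\qquad c_l\in\R .
$$
Let $I$ be a short open arc that ends at $\z_*$ and on which $x_1=0$. Then $X_l=\kappa(\mu_l(\tilde x_1)+c_l)$ a.e.\ on $I$. The function $\tilde x_1$ is continuous on $I$ and its range contains a half-line.

The numbers $\log b_l$ are linearly independent over $\Q$. By Kronecker's theorem the image of this half-line under $s\mapsto(s\bmod T_l)_{l}$ is dense in $\prod_l\R/T_l\Z$. So the half-line contains an open interval on which $\big(\kappa(\mu_l(s)+c_l)\big)_l\in G$. The preimage of this interval in $I$ is open and nonempty. \bl

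\medskip

Call a compact set $Z\subset[-1,1]^q$ {\it effective} if the set
$$
E_Z=\{(n_0,n)\in\N\times\Z^q:\ |n_0p-n|>q\text{ for all }p\in Z\}
$$
is recursively enumerable.

\begin{lem}\label{rich}
If $Z$ is effective, there are $k$ and polynomials $Q$, $L$ over $\Z$ such that a point $p\in[-1,1]^q$ belongs to $Z$ if and only if
\begin{equation}\label{test}
Q(X,p)+L(X)\sum_{l=1}^k\big|e^{2\pi iX_l}-1\big|\ge0
\end{equation}
for all $X\in\R^k$.
\end{lem}

\Pf Let $P(n_0,n,n')$ be the polynomial given by Theorem B for $E_Z$. With $X=(n_0,n,n')$, put
$$
Q(X,p)=|n_0p-n|^2-q^2+q^2P(X)^2 .
$$
Suppose that $p\notin Z$. Take $n_0$ with $n_0\dist(p,Z)>2q$, and $n\in\Z^q$ with $|n_0p-n|<q$. Then $(n_0,n)\in E_Z$, so $P(n_0,n,n')=0$ for some integer vector $n'$. At this point \eqref{test} fails, whatever $L$ is.

Suppose that $p\in Z$. Then $Q(X',p)\ge0$ for every $X'\in\Z^k$, because either $P(X')^2\ge1$ or $|n_0p-n|>q$. Given $X\in\R^k$, let $X'$ be a nearest integer vector. Then $|X_l-X_l'|\le|e^{2\pi iX_l}-1|$. For a large integer $C$, the polynomial $L(X)=C(1+|X|^2)^{\deg Q}$ bounds all the derivatives $\partial Q/\partial X_l$ on the segment $[X,X']$, for all $X$ and all $p\in[-1,1]^q$. Now \eqref{test} follows from the mean value theorem. \bl

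\medskip

Lemma \ref{rich} will impose a closed condition on a sequence $\alpha$ with values in $\overline\N=\N\cup\{\infty\}$. We must also express the condition that all $\alpha_j$ are finite, which is not closed. For $\alpha$ in the compact space $\overline\N{}^\N$ put
$$
\theta_\alpha(\lambda)=\exp\Big(-\sum_{j\ge1}2^{-j}\,\frac{1+\lambda^{\alpha_j}}{1-\lambda^{\alpha_j}}\Big),\qquad\lambda\in\dd,
$$
where $\lambda^\infty=0$. For finite $\alpha_j$ the fraction is the Herglotz integral of the uniform probability measure on the roots of unity of order $\alpha_j$. Hence $|\theta_\alpha|=\exp\big(-\sum_{\alpha_j=\infty}2^{-j}\big)$ a.e.\ on $\T$. Let
$$
\omega=\frac{1-\sqrt{i(1-z)/(1+z)}}{1+\sqrt{i(1-z)/(1+z)}},\qquad f_\alpha=\theta_\alpha\circ\omega ,
$$
with the square root in the first quadrant. The function $\omega$ maps $\dd$ conformally onto the lower half-disk. It extends conformally across the open upper and lower semicircles, taking the first onto $(-1,1)$ and the second onto itself. Thus $\|f_\alpha\|_\infty\le1$, $f_\alpha$ is real on the upper semicircle, and
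\begin{equation}\label{inner}
|f_\alpha|=1\text{ a.e. on the lower semicircle}\quad\Longleftrightarrow\quad\alpha\in\N^\N .
\end{equation}

Finally, we record $\alpha$ by the single number
$$
\gamma(\alpha)=\sum_{j:\ \alpha_j<\infty}3^{-2^j3^{\alpha_j}}\in[0,1].
$$
The map $\gamma$ is continuous. It is one-to-one, since ternary expansions with digits $0$ and $1$ are unique.

\medskip

{\bf Proof of Theorem \ref{dioph}.} Let $A$ be given by \eqref{sus} with a computable sequence $(B_k,\sigma_k)$. Put $J=\{\z\in\T:\im\z\ge1/2\}$ and $q=r+3$. On the compact space $[0,1]^r\times\overline\N{}^\N\times J$ consider the continuous map
$$
\Gamma(y,\alpha,\z)=\big(y,\gamma(\alpha),\re\z,f_\alpha(\z)\big)\in[-1,1]^q .
$$
Each pair $(B_k,\sigma_k)$ excludes an open subset of this space. Let $Z$ be the image under $\Gamma$ of the compact set that remains.

We claim that $Z$ is effective. For $K\in\N$, cut the space into finitely many cells. A cell is specified by the numbers $\min\{\alpha_j,K\}$, $j\le K$, and by rational intervals of length at most $1/K$ for the $y_l$ and for $\pi^{-1}\arg\z$. From the explicit formulas above one can compute for each cell a rational box containing its image, in such a way that the diameters of the boxes tend to zero uniformly as $K\to\infty$. By compactness, the closed ball $\{p:|n_0p-n|\le q\}$ misses $Z$ if and only if, for some $K$, every cell either lies in one of the first $K$ excluded sets or has its box disjoint from the ball. For a given $K$ this is a finite check. Hence $E_Z$ is recursively enumerable.

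Take $k$, $Q$ and $L$ from Lemma \ref{rich}. Our system contains real constants $y_1,\dots,y_r,c\in[0,1]$, an analytic unknown $f$ with $|f|\le1$, and the unknowns and conditions that determine $\xi_l$, $e_l$, $v_l$ and $\kappa$. The remaining conditions are:

\smallskip

(S1) $\im f=0$ on the upper semicircle and $|f|^2=1$ on the lower one;

(S2) on $J$, inequality \eqref{test} holds with $X=X(\z)$ and
$$
p=p(\z)=\big(y,c,\re\z,\re f(\z)\big).
$$

These have the required form. A restriction to an arc is expressed by a disjunction, such as ``$\im\z\le0$ or $\im f=0$''. For $|e^{2\pi iX_l}-1|$ we use a measurable unknown $d_l\ge0$ with $(1+\xi_l)^2d_l^2=|e_l-1-\xi_l|^2$. For $X_l$ we substitute \eqref{X} and clear the denominators, which are positive almost everywhere.

Suppose that $y\in A$. Choose $\alpha\in\N^\N$ such that $(y,\alpha)$ is not excluded, and put $c=\gamma(\alpha)$, $f=f_\alpha$. Then (S1) holds by \eqref{inner}. Condition (S2) holds by Lemma \ref{rich}, since $p(\z)\in Z$ for $\z\in J$.

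Conversely, consider any solution. By (S1), $f$ is analytic across the upper semicircle, so $p(\z)$ is continuous on $J$. Let $\z_*\in\mathcal J$ be an interior point of $J$, and let $X_*\in\R^k$. By Lemma \ref{dense} there are points $\z\to\z_*$ at which (S2) holds and along which $X(\z)\to X_*$. In the limit we get \eqref{test} for $X_*$ and $p(\z_*)$. As $X_*$ is arbitrary, $p(\z_*)\in Z$.

A point of $J$ is determined by its real part. Hence there is $\alpha\in\overline\N{}^\N$ such that $(y,\alpha)$ is not excluded,
$$
c=\gamma(\alpha),\qquad\text{and}\qquad f(\z_*)=f_\alpha(\z_*).
$$
Since $\gamma$ is one-to-one, $\alpha$ does not depend on $\z_*$. The points $\z_*$ accumulate at $i$, where both $f$ and $f_\alpha$ are analytic. Therefore $f=f_\alpha$. Now (S1) and \eqref{inner} give $\alpha\in\N^\N$, and so $y\in A$. \bl

\section{\bf Hermitian Inequalities}

{\bf Definition.} A {\it Hermitian polynomial} in $g\in\C^d$ is a function
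$$
h(\z,g)=\begin{pmatrix}1&g\end{pmatrix}H(\z)\begin{pmatrix}1&g\end{pmatrix}^*,
$$
where $H$ is a matrix over $\cR$ that is self-adjoint on $\T$. A {\it Hermitian system} is a finite set of inequalities $h_j(\z,g(\z))\ge0$ for $g\in H^\infty(\C^d)$, to hold almost everywhere, in which the $h_j$ are Hermitian polynomials and $h_1=M-|g|^2$ for some $M\in\N$.

\medskip

Products $g_i\bar g_j$ may occur in a Hermitian system, but products $g_ig_j$ and disjunctions may not. Nevertheless nothing is lost.

\begin{thm}\label{herm}
For every system there is a Hermitian system whose unknowns include the analytic unknowns of the given one, and which has the following property. A choice of these analytic unknowns can be completed to a solution of one system if and only if it can be completed to a solution of the other.
\end{thm}

\Pf We include the bounds in the condition and transform the system in five steps. Each step preserves the property in question.

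{\it Step 1.} Write the condition as a conjunction of clauses of the form ``$P_1\ge0$ or $\cdots$ or $P_\nu\ge0$''. Using new measurable unknowns, replace each clause by
$$
x_1\ge0,\ \dots,\ x_\nu\ge0,\qquad\sum x_i=1,\qquad\sum x_iP_i\ge0 .
$$

{\it Step 2.} Replace each measurable unknown $x$, $|x|\le C$, by $|p|^2-C-1$, where $p$ is an analytic unknown with $1\le|p|^2\le2C+1$. Every $x$ arises in this way from an outer function $p$.

{\it Step 3.} All unknowns $f_1,f_2,\dots$ are now analytic. In multi-index notation, the condition is a conjunction of inequalities
$$
\sum_{\mu,\nu}c_{\mu\nu}(\z)f^\mu\overline{f^\nu}\ge0,\qquad c_{\mu\nu}=\overline{c_{\nu\mu}}\in\cR .
$$
Introduce a new analytic unknown for each monomial $f^\mu$ of degree at least two, up to the highest degree that occurs. The inequalities become Hermitian, at the price of finitely many relations of the form $f_3=f_1f_2$.

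{\it Step 4.} Let $J_\pm=\{\z\in\T:\pm\re\z>1/2\}$. With new analytic unknowns $\varphi$ and $\psi$, replace $f_3=f_1f_2$ by
\begin{equation}\label{prod}
\begin{aligned}
\im\varphi&=0,&\psi&=\bar\varphi f_2&&\text{on }J_+,\\
\im(f_1-\varphi)&=0,&\qquad f_3-\psi&=\overline{(f_1-\varphi)}f_2&&\text{on }J_- .
\end{aligned}
\end{equation}
By the boundary uniqueness theorem, \eqref{prod} implies that $\psi=\varphi f_2$ and $f_3-\psi=(f_1-\varphi)f_2$ on all of $\T$. Hence $f_3=f_1f_2$.

Conversely, let $f_3=f_1f_2$. Fix a smooth real function $\chi$ that equals $0$ on $J_+$ and $1$ on $J_-$. Put $x=\im f_1$, $\varphi=i\cS(\chi x)$ and $\psi=\varphi f_2$. Then $\im\varphi=\chi x$, so \eqref{prod} holds. The function $\tilde x=\re f_1(0)-\re f_1$ is bounded, and $x\mapsto\widetilde{\chi x}-\chi\tilde x$ is an integral operator with a bounded kernel. So $\varphi\in H^\infty$ and $\|\varphi\|_\infty\le C\|f_1\|_\infty$, where $C$ depends only on $\chi$.

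{\it Step 5.} Taking real and imaginary parts in \eqref{prod}, we get conditions of the form ``$h=0$ on $J_\pm$'' with Hermitian polynomials $h$. Let $C$ be a rational bound for $|h|$ on the bounded range of the unknowns. With a new analytic unknown $p$, replace such a condition by the Hermitian inequalities
$$
1\le|p|^2\le2,\qquad(|p|^2-1)\big(\tfrac12\mp\re\z\big)\ge0,
$$
$$
-C(|p|^2-1)\le h\le C(|p|^2-1).
$$
They force $|p|=1$, and hence $h=0$, on $J_\pm$. Conversely, if $h=0$ on $J_\pm$, they are satisfied by an outer function $p$ with $|p|^2=1$ on this arc and $|p|^2=2$ off it.

It remains to add the inequality $|g|^2\le M$, where $g$ is the vector of all unknowns and $M$ is large. \bl

\section{\bf The Four Block Problem}

In this section we turn each inequality of a Hermitian system into an upper bound for one singular value. The fixed part of the matrix is chosen so that these bounds cannot be improved near $\z=1$. Lexicographic minimization then has to enforce the inequalities.

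\begin{thm}\label{sim}
Let $h_1=M-|g|^2,h_2,\dots,h_q$ be Hermitian polynomials in $g\in\C^d$, and let $\ell$ be an affine function on $\C^d$ with rational coefficients. Then there exist a function $w=\delta(1-z)$ with rational $\delta>0$, numbers $\tau_0\ge\cdots\ge\tau_{N-1}>0$, and matrices $\Phi_{12},\Phi_{21},\Phi_{22}$ over $\cR$ such that the matrix
$$
\Psi(\z,g)=\begin{pmatrix}w(\z)g&\Phi_{12}(\z)\\ \Phi_{21}(\z)&\Phi_{22}(\z)\end{pmatrix}
$$
has $N+1$ rows, and the following holds for all $\z\in\T\setminus\{1\}$ and $g\in\C^d$:

{\rm(a)} $s_k(\Psi(\z,g))\ge\tau_k-|w(\z)|^2$ for $k<N$;

{\rm(b)} $s_k(\Psi(\z,g))\le\tau_k$ for all $k<N$ if and only if $h_j(\z,g)\ge0$ for all $j$;

{\rm(c)} if the conditions in {\rm(b)} hold, then
$$
2^{-N}|w(\z)|^3|\ell(g)|\le s_N(\Psi(\z,g))\le|\ell(g)| .
$$
\end{thm}

\Pf Fix integers $a_0>a_1>\cdots>a_q\ge1$ with $a_0\ge M+1$, and put $C=1+2\sum_{j\ge1}a_j$. Let $\e=|w|^2\in\cR$. The number $\delta$ will be small; in particular, $\e\le1/2$. We write $O(\e^k)$ for $\e^k$ times a Hermitian polynomial whose coefficients are bounded uniformly in $\z$ and in small $\delta$.

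\smallskip

{\it Step 1: a linear system.} We seek Hermitian polynomials $p_0,\dots,p_q$ for which the expressions
$$
R_j=\sum_{i=0}^q\frac{\e\,p_i}{a_j^2-(a_i-\e)^2}+\frac{\e^3|\ell|^2}{a_j^2},\qquad0\le j\le q,
$$
satisfy
\begin{equation}\label{lin}
\sum_{i=0}^qp_i+\e^2|\ell|^2=|g|^2+C,\qquad R_j=1-\e^2h_j\quad(1\le j\le q).
\end{equation}
The coefficient of $p_j$ in $R_j$ is $1/(2a_j-\e)$, and the coefficients of the other $p_i$ vanish at $\e=0$. So the matrix of \eqref{lin} is a rational function of $\e$ over $\Q$ which is regular and invertible at $\e=0$. For small $\delta$ there is therefore a unique solution. It has coefficients in $\cR$, and
\begin{equation}\label{p0}
p_0=1+|g|^2+O(\e),\qquad p_j=2a_j+O(\e)\quad(j\ge1).
\end{equation}
Insert \eqref{p0} in the terms with $i\ne j$ of the equation $R_j=1-\e^2h_j$. This gives
\begin{equation}\label{pj}
p_j=2a_j+c_j'\e+c_j\e|g|^2+O(\e^2),\qquad c_j=\frac{2a_j}{a_0^2-a_j^2}>0,
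\end{equation}
for $j\ge1$, with real numbers $c_j'$ that do not depend on $\delta$.

\smallskip

{\it Step 2: sums of squares.} By \eqref{p0} the matrix of $p_0$ is positive definite on $\T$ if $\delta$ is small. For $j\ge1$ we use the variable $f=wg$. By \eqref{pj}, the matrix of $p_j$ in this variable differs from $\operatorname{diag}(2a_j,c_j,\dots,c_j)$ by at most a constant times $\e$. Its entries are rational and bounded, so they lie in $\cR$, and it too is positive definite on $\T$ for small $\delta$. Lemma \ref{fact} gives matrices $B_i$ over $\cR$ such that
$$
p_0=\big|\begin{pmatrix}1&g\end{pmatrix}B_0\big|^2,\qquad p_j=\big|\begin{pmatrix}1&f\end{pmatrix}B_j\big|^2\quad(j\ge1).
$$
Let $n_i$ be the number of columns of $B_i$, and put $N=\sum n_i$. Define a row $\rho=(\rho_0,\dots,\rho_q,\beta)$ of length $N+1$ by
$$
\rho_0=\begin{pmatrix}w&f\end{pmatrix}B_0,\qquad\rho_j=w\begin{pmatrix}1&f\end{pmatrix}B_j,\qquad\beta=\e w\,\ell(f/w).
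$$
Then $|\rho_i|^2=\e p_i$ and $|\beta|^2=\e^3|\ell(g)|^2$. We can write $\rho=\rho^\circ+fV$, where $\rho^\circ$ and $V$ are matrices over $\cR$. The first equation in \eqref{lin} says that $|\rho|^2=|f|^2+C\e$ for all $f$. Hence
$$
VV^*=I,\qquad\rho^\circ V^*=0 .
$$

{\it Step 3: the matrix.} Let $\tau_0,\dots,\tau_{N-1}$ be the numbers $a_0,\dots,a_q$, with $a_i$ repeated $n_i$ times. Put
$$
D=\operatorname{diag}(\tau_0-\e,\dots,\tau_{N-1}-\e),\qquad
\Psi_0=\begin{pmatrix}(\rho_0,\dots,\rho_q)&\beta\\ D&0\end{pmatrix},
$$
and $W=\begin{pmatrix}V^*&I-V^*V\end{pmatrix}$. Then $WW^*=I$ and $\rho W=\begin{pmatrix}f&\rho^\circ\end{pmatrix}$. So $\Psi=\Psi_0W$ has the required block form, and it has the same singular values as $\Psi_0$. Deleting a row does not increase singular values, which proves (a).

\smallskip

{\it Step 4: counting singular values.} We have $\Psi_0^*\Psi_0=\Lambda+\rho^*\rho$, where $\Lambda=D^2\oplus0$. Since $0<\e\le1/2$, the number $a_j^2$ is not an eigenvalue of $\Lambda$, and exactly $\nu_j=\sum_{i<j}n_i$ eigenvalues of $\Lambda$ exceed it. The self-adjoint matrix
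$$
\begin{pmatrix}\Lambda-a_j^2&\rho^*\\ \rho&-1\end{pmatrix}
$$
is congruent both to $(\Psi_0^*\Psi_0-a_j^2)\oplus(-1)$ and to $(\Lambda-a_j^2)\oplus(R_j-1)$, because $\rho(a_j^2-\Lambda)^{-1}\rho^*=R_j$. By the law of inertia, the number of singular values of $\Psi_0$ greater than $a_j$ is $\nu_j$ if $R_j\le1$, and $\nu_j+1$ otherwise. Thus
$$
s_{\nu_j}(\Psi_0)\le a_j\quad\Longleftrightarrow\quad R_j\le1 .
$$
Consequently, $s_k(\Psi_0)\le\tau_k$ for all $k<N$ if and only if $R_j\le1$ for $0\le j\le q$. For $j\ge1$, this inequality means that $h_j\ge0$, by \eqref{lin}. The inequality for $j=0$ follows from $h_1\ge0$ when $\delta$ is small, since
$$
R_0=\frac{1+|g|^2}{2a_0}+O(\e),
$$
and the first term is at most $1/2$ for $|g|^2\le M$. This proves (b).

Finally,
$$
\prod_{k\le N}s_k(\Psi_0)=|\det\Psi_0|=|w|^3|\ell(g)|\prod_{k<N}(\tau_k-\e).
$$
Under the conditions in (b) we have $\tau_k-\e\le s_k(\Psi_0)\le2(\tau_k-\e)$ for $k<N$, and (c) follows. \bl

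\medskip

{\bf Proof of Theorem \ref{main}.} We begin with an observation common to all three parts. Suppose that we are in the situation of Theorem \ref{sim} and $d\ge r$. Put
$$
g_y=(\bar zy_1,\dots,\bar zy_r,0,\dots,0),\qquad\Phi_y(\z)=\Psi(\z,g_y(\z)).
$$
This is an affine family over $\cR$ with a free block of size $1\times d$. For $F\in H^\infty(\mm_{1,d})$,
$$
\Phi_y[F](\z)=\Psi(\z,g(\z)),\qquad\text{where}\quad g=g_y-F/w .
$$
Call $F$ {\it feasible} if $h_j(\z,g(\z))\ge0$ a.e.\ for all $j$. In this case $g$ is bounded, so $F/w\in H^\infty$ by Smirnov's theorem.

Since $w(1)=0$, (a) gives $s_k^\infty(\Phi_y[F])\ge\tau_k$ for all $F$ and all $k<N$. By (b), equality holds for all $k<N$ if and only if $F$ is feasible. Hence, {\it provided feasible functions exist, the superoptimal solutions are exactly the feasible functions that minimize $s_N^\infty(\Phi_y[F])$ among the feasible ones}. If $F$ is feasible and $\ell(g)$ is constant, then by (c)
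\begin{equation}\label{last}
\eta|\ell(g)|\le s_N^\infty(\Phi_y[F])\le|\ell(g)|,\qquad\eta=2^{-N}(2\delta)^3 .
\end{equation}

Let us prove (i) and (iii). By Theorems \ref{dioph} and \ref{herm}, there is a Hermitian system $\tilde h_j(\z,y,f)\ge0$ in analytic unknowns $y=(y_1,\dots,y_r)$ and $f=(f_1,\dots,f_{d'})$ with the following property. In every solution $y$ is constant, and the constants that occur are exactly the points of $A$. Choose $M'\in\N$ such that $|f|^2\le M'$ for all solutions, and $|\tilde h_j(\z,y,0)|\le M'$ for all $j$, $\z\in\T$ and $y\in[0,1]^r$.

For $g=(g',f,\vartheta)\in\C^r\times\C^{d'}\times\C$ consider the Hermitian conditions
\begin{gather*}
\im(\z g_l')=0,\quad0\le\re(\z g'_l)\le1,\qquad\im\vartheta=0,\quad|\vartheta|^2=\re\vartheta,\\
|f|^2\le M'\re\vartheta,\qquad\tilde h_j(\z,\z g',f)+M'(1-\re\vartheta)\ge0,
\end{gather*}
together with their consequence $|g|^2\le r+M'+1$. We apply Theorem \ref{sim} to them.

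Let $F$ be feasible. Then $zg'$ is a real function of class $H^\infty$ whose value at $0$ is $y$, so $zg'=y$. Also, $\vartheta$ is a real constant, equal to $0$ or $1$. If $\vartheta=0$, then $f=\0$; if $\vartheta=1$, then $(y,f)$ solves the system $\tilde h_j\ge0$. Conversely, both possibilities satisfy all the conditions. Thus the feasible functions are
$$
F=\0\qquad\text{and}\qquad F=-w\cdot(0,f,1),\quad\text{where }(y,f)\text{ is a solution}.
$$
Those of the second kind exist if and only if $y\in A$. By \eqref{last}, the choice $\ell(g)=1-\vartheta$ gives (i), and the choice $\ell=0$ gives (iii).

To prove (ii), consider the effectively Suslin set
$$
A'=\big(A\times\{0\}\big)\cup\big([0,1]^r\times(0,1]\big)\subset[0,1]^{r+1}.
$$
Let $\tilde h_j(\z,y,c,f)\ge0$ be the Hermitian system that corresponds to $A'$. Apply Theorem \ref{sim} to the polynomials $\tilde h_j(\z,\z g',c,f)$ in $g=(g',c,f)$, with $\ell(g)=c$. If $F$ is feasible, then $(zg',c,f)$ is a solution, so $zg'$ is constant and again equals $y$. Hence the feasible functions are $F=-w\cdot(0,c,f)$, where $(y,c,f)$ is a solution. Every constant $c\in(0,1]$ occurs, while $c=0$ occurs if and only if $y\in A$. By \eqref{last}, the infimum of $s_N^\infty(\Phi_y[F])$ over the feasible functions is zero, and it is attained if and only if $y\in A$. \bl

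\medskip

{\bf Remark 1.} Enlarge $\Phi$ by zero rows and columns, inserted so that they enlarge the free block. Passing to a submatrix does not increase singular values. So for each $K$, the lexicographic minimum of $(s_0^\infty,\dots,s_K^\infty)$ is attained in the new problem if and only if it is attained in the old one. The two minima coincide, and $\0$ is a minimizer in both problems or in neither.

In \cite{PT1} only the first $\min\{m_1,n_1\}$ singular values of a four block problem are minimized. By making $\min\{m_1,n_1\}>N$ we see that (i) and (ii) hold with that convention too. For the Nehari problem the two conventions agree.

\section{\bf Very Badly Approximable Matrix Functions}

To pass to the Nehari problem we have to prevent some entries from being changed. This is the role of the function $u$. Note that $u=\bar\theta$ on $\T$, where $\theta$ is the inner function
$$
\theta=\exp\Big(-\frac{1+z^2}{1-z^2}\Big).
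$$

\begin{lem}\label{rigid}
Let $f\in H^\infty$. If $|u-f|\le1$ a.e.\ on an open arc containing $1$ or $-1$, then $f=\0$.
\end{lem}

\Pf Since $\theta$ is even, we may assume that the arc is $I=\{\z:|1-\z|<a\}$. Put $\psi=\theta f$. On $I$ we have $|1-\psi|\le1$, that is, $|\psi|^2\le2\re\psi$. For $n\in\N$ and $0<t<1$, Cauchy's theorem gives
$$
\int_\T\frac{\psi(\z)\,d\boldsymbol m(\z)}{|1-t\z|^{2n}}
=\frac1{2\pi i}\oint_{|\lambda-t|=\frac{1-t}2}\frac{\psi(\lambda)\lambda^{n-1}\,d\lambda}{(1-t\lambda)^n(\lambda-t)^n}.
$$
On the small circle $|\theta|\le\exp\big(-\frac1{18(1-t)}\big)$, so the right-hand side tends to zero as $t\to1$. Take real parts and apply Fatou's lemma on $I$. We obtain
$$
\frac12\int_I\frac{|\psi|^2}{|1-\z|^{2n}}\,d\boldsymbol m\le\int_{\T\setminus I}\frac{|\psi|}{|1-\z|^{2n}}\,d\boldsymbol m\le a^{-2n}\|f\|_\infty .
$$
Multiplying by $a^{2n}$ and letting $n\to\infty$, we find that $\psi=0$ a.e.\ on $I$. \bl

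\medskip

Consider a four block problem with $\|\Phi\|_\infty\le1$. By adding zero rows or columns outside the free block, we may assume that $\Phi_{22}$ is square, of size $k\times k$. Define $\Phi^\sharp$ to be
$$
\begin{pmatrix}\Phi_{11}&\Phi_{12}&\0\\ \Phi_{21}&\Phi_{22}&\0\\ \0&\0&uI_k\end{pmatrix}\ \text{ on }\T_+,\qquad
\begin{pmatrix}\Phi_{11}&\0&\Phi_{12}\\ \0&uI_k&\0\\ \Phi_{21}&\0&\Phi_{22}\end{pmatrix}\ \text{ on }\T_- .
$$

\begin{thm}\label{embed}
The superoptimal approximations of $\Phi^\sharp$ in the Nehari problem are precisely the functions $F\oplus\0\oplus\0$, where $F$ is a superoptimal solution of the four block problem for $\Phi$. If they exist, then $t_{k+j}(\Phi^\sharp)=t_j(\Phi)$ for $j\ge0$.
\end{thm}

\Pf In both problems the zero function gives an error of norm at most $1$. So only competitors with this property matter.

Let $G\in H^\infty$ and $\|\Phi^\sharp-G\|_\infty\le1$. By Lemma \ref{rigid} on $\T_+$, the last $k$ diagonal entries of the lower right block of $G$ vanish. If a contraction has an entry of modulus one, then all other entries in its row and column are zero. Hence the last $k$ rows and the last $k$ columns of $G$ vanish on $\T_+$, and so they vanish identically. The same argument on $\T_-$ applies to the middle $k$ rows and columns. Thus $G=F\oplus\0\oplus\0$.

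For every $G$ of this form, $\Phi^\sharp-G$ coincides at almost every point, up to permutations of rows and columns, with $\Phi[F]\oplus uI_k$. So $\|\Phi^\sharp-G\|_\infty\le1$ if and only if $\|\Phi[F]\|_\infty\le1$. In this case $s^\infty(\Phi^\sharp-G)$ consists of $k$ ones followed by $s^\infty(\Phi[F])$. The result follows. \bl

\medskip

{\bf Proof of Theorem \ref{neh}.} Take a family from Theorem \ref{main} and multiply it by a positive rational number so that $\|\Phi_y\|_\infty\le1$ for all $y$. Then $\Phi_y^\sharp$ is an affine family with elementary entries, and Theorem \ref{embed} applies. \bl

\medskip

{\bf Remark 2.} The jumps at $\pm i$ are not essential. Let $U$ be a smooth unitary-valued $2k\times2k$ function that is the identity near $1$ and interchanges the two copies of $\C^k$ near $-1$. The same proof works for $(I\oplus U)(\Phi\oplus uI_k)(I\oplus U^*)$. So the families in Theorem \ref{neh} can instead be chosen infinitely differentiable on $\T\setminus\{1,-1\}$.

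\medskip

{\bf Proof of Corollary \ref{borel}.} Apply part (i) of Theorem \ref{neh} to the set $\mathcal U$ of Theorem A. We get a family $\Phi^{(0)}+x\Phi^{(1)}+y\Phi^{(2)}$. By Remark 1 it can be enlarged by zeros to any size $m\times n$ with $m,n\ge n_0$. If $[0,1]\setminus S$ is Suslin, it is the section of $\mathcal U$ at some $x$, and we take $\Phi=\Phi^{(0)}+x\Phi^{(1)}$ and $\Psi=\Phi^{(2)}$. For the four block problem we use Theorem \ref{main} in the same way. Since $y\mapsto\Phi+y\Psi$ is continuous and $S$ need not be Borel, the set of very badly approximable functions is not Borel.

Conversely, let $\Phi$ and $\Psi$ be bounded. The functions
$$
(y,F)\mapsto s_j^\infty(\Phi+y\Psi-F)\in[0,\infty]
$$
are lower semicontinuous on $[0,1]\times H^2(\mm_{m,n})$, because a sequence that converges in $L^2$ has a subsequence that converges almost everywhere. Hence the pairs $(y,F)$ for which $s^\infty(\Phi+y\Psi-F)$ is lexicographically less than $s^\infty(\Phi+y\Psi)$ form a Borel set. For every such pair $F$ is bounded. So the projection of this set is $[0,1]\setminus S$, and it is Suslin by Theorem A. \bl

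\medskip

{\bf Proof of Corollary \ref{alg}.} Let $E\subset\N$ be recursively enumerable but not recursive. Apply Theorems \ref{main} and \ref{neh} to $A=\{1/n:n\in E\}$. The functions $\Phi_{1/n}=\Phi^{(0)}+n^{-1}\Phi^{(1)}$ are computable from $n$ and have fixed size and bounded degree. An algorithm for any of the three questions would decide whether $n\in E$. So would an algorithm that computes $t_N$ to within $\eta/3$. \bl

\medskip

We conclude with the small example announced in the introduction.

\medskip

{\bf Example.} The function
$$
\Phi=\begin{pmatrix}u/4&0\\0&u\end{pmatrix}\ \text{ on }\T_+,\qquad
\Phi=\begin{pmatrix}0&1/2\\1/2&0\end{pmatrix}\ \text{ on }\T_-
$$
has no superoptimal approximation.

Indeed, $\|\Phi\|_\infty=1$. Suppose that $\|\Phi-F\|_\infty\le1$. As in the proof of Theorem \ref{embed}, $F=\operatorname{diag}(f,0)$, and so $\|\Phi-F\|_\infty=1$. The singular values $s_0\ge s_1$ of $\Phi-F$ satisfy
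$$
s_1=|u/4-f|\ \text{ on }\T_+,\qquad s_0s_1=\tfrac14,\quad s_0-s_1=|f|\ \text{ on }\T_- .
$$
If $s_1^\infty(\Phi-F)\le1/4$, then $f=\0$ by Lemma \ref{rigid}, and so $s_1=1/2$ on $\T_-$, a contradiction. Thus $s_1^\infty(\Phi-F)>1/4$ for every best approximation $F$.

On the other hand, let $0<\delta<3/4$, and let $f$ be an outer function with $|f|=\delta$ on $\T_+$ and $|f|=3/4$ on $\T_-$. Then $s_0=1$ and $s_1=1/4$ on $\T_-$, while $s_0=1$ and $s_1\le1/4+\delta$ on $\T_+$. So the infimum of $s_1^\infty(\Phi-F)$ over the best approximations equals $1/4$, and it is not attained. \bl

\end{document}
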